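# Encodings of Range Maximum-Sum Path Queries and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many range queries ask for the optimal solution of a dynamic program with a constant number of states, run on the query range. Range maximum queries are an example with two states, and range maximum-sum segment queries are one with three. Gawrychowski and Nicholson [CPM 2015] showed that the latter can be answered in constant time from $\Theta(n)$ bits, although the answers depend on sums of arbitrary numbers. We determine exactly which dynamic programs, with arbitrary position-dependent weights, behave in this way. There is a single obstruction, which we call a *fork*, and it can be detected in polynomial time. Every program without a fork has an encoding of $O(n)$ bits with constant query time. For every program with a fork, $\Theta(n\lg n)$ bits are necessary and sufficient. We also show that, in both cases, the optimal *value* for any range can be returned in constant time using $O(n)$ words. As an application, for every fixed $k$ we obtain an $O(n)$-bit encoding that returns an optimal $k$-cover of any range in constant time.

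## 1 Introduction

An *encoding* for a range query problem is a data structure that answers queries without access to the input array. It can be far smaller than the array: the position of the maximum in any range can be found in constant time using $2n+o(n)$ bits [10]. Encodings of $O(n)$ bits are known for several other problems, among them range min-max queries and, for fixed $k$, range top-$k$ queries [14, 15]; see the survey of Jo and Satti [17]. These results rest on arguments tailored to the individual problems.

The queries just mentioned depend only on the relative order of the input numbers. A *range maximum-sum segment query*, which asks for the subrange of $[i,j]$ with the largest sum, does not. Chen and Chao [8] answered such queries in constant time using $\Theta(n)$ words, and Gawrychowski and Nicholson [13] brought the space down to $12n+o(n)$ bits. This cannot be expected of all queries about sums. Merely telling whether each range has a positive sum determines the order of the prefix sums, and so requires $\Omega(n\lg n)$ bits. Yet both problems are solved by a left-to-right dynamic program with a constant number of states.

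In this paper we ask what separates the two, and answer the question for all such programs. We describe a program by its diagram of states and transitions, which we call a *scheme*. The input gives each transition a real weight at each position. A *range maximum-sum path query* asks for the heaviest run over the query range. Examples include segmentation, Viterbi decoding, and the alignment of a fixed pattern with a substring. Our main result is the following dichotomy.

> *If a scheme has no fork (Definition 1), then its queries can be answered in constant time from an encoding of $O(n)$ bits, whatever the weights. If it has a fork, then the optimal encoding size is $\Theta(n\lg n)$ bits. Which case holds can be decided in time polynomial in the size of the scheme.*

Thus no scheme has an intermediate space complexity, and whenever $O(n)$ bits suffice, they also suffice for constant query time. The upper bound is in Section 4.2, the lower bound is in Section 5, and the decision procedure is in Appendix A.

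Our second result, in Section 4.1, extends the space and query bounds of Chen and Chao to every scheme: the weight of the best run can be found in constant time using $O(n)$ words. The general solutions known to us, through semigroup products [2] or graphs of bounded treewidth [7], have inverse-Ackermann query time in linear space.

Our last result, in Section 6, concerns $k$-covers, that is, sets of $k$ disjoint subranges with the largest total sum [9]. They are computed in [13] for the whole array. For fixed $k$, we encode the optimal $k$-covers of all ranges in $O(n)$ bits, even under a minimum-length constraint.

Several of our tools come from earlier work. Merging adjacent blocks while keeping their interactions sparse is the idea behind the decompositions of Guillemot and Marx [16] and behind twin-width [6]. Counting along such merges goes back to Klazar [18]. Related decompositions give $O(n)$-bit representations of twin-ordered matrices with $O(\lg\lg n)$ query time [21], and of pattern-avoiding permutations with constant query time [19]. Bonnet et al. [5] proved a gap between exponential and factorial growth for hereditary classes of matrices over a finite alphabet. That theorem does not directly apply here, since our answers are paths and our families of answers are not given as hereditary classes.

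The dichotomy concerns freely chosen weights. A problem that ties weights together inherits the upper bounds of its scheme, but may escape the lower bound. Our data structures can be built in polynomial time; we do not claim linear construction time.

## 2 Notation and Definitions

We work in the word-RAM model with words of $\Theta(\lg n)$ bits.

A *scheme* has a finite set of states, including a start state and a final state, and a finite set of transitions between states. Loops and parallel transitions are allowed. Each transition is either *reading* or *silent*, and the silent transitions form no cycle. Some transitions may be *marked*. We write $W\ge1$ for the number of reading transitions. The scheme is fixed, and hidden constants may depend on it.

The scheme defines an acyclic graph $G_n$ made of *cells* $0,\dots,n$.

- Cell $p$ contains a copy of the states and of the silent transitions. It also contains two *terminals*: a *source* $\sigma_p$ with an edge to the start state, and a *sink* $\tau_p$ with an edge from the final state.
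- For $1\le p\le n$, each reading transition gives an edge from cell $p-1$ to cell $p$. We subdivide these edges, and call the $W$ new vertices the *layer* $L_p$. The layers $L_0$ and $L_{n+1}$ are empty.

An *instance* assigns a real weight to every copy of every transition. A subdivided edge carries its weight and mark on its first half. All other edges have weight zero.

We break ties by adding $\eta^r$ to the weight of the $r$-th transition copy, for a sufficiently small $\eta>0$. Distinct paths with the same endpoints then have distinct weights. If $y$ is reachable from $x$, let $\pi(x,y)$ be the heaviest path from $x$ to $y$, and let $d(x,y)$ be its weight. We call these paths *optimal*. Every subpath of an optimal path is optimal.

An encoding must determine all paths $\pi(\sigma_i,\tau_j)$. These paths can be long, so we support them through two queries, each of which also detects when no path exists:

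- $\mathrm{Access}(i,j,p)$ returns the edges of $\pi(\sigma_i,\tau_j)$ with an endpoint in cell $p$.
- $\mathrm{Report}(i,j)$ lists the marked edges of $\pi(\sigma_i,\tau_j)$.

**Definition 1.** A *source fork* consists of two layers of some $G_n$, a source $\sigma$ between them, and vertex-disjoint paths $U$ and $V$ from the first layer to the second, such that:

1. each of $U$ and $V$ begins and ends at copies of the same reading transition;
2. $\sigma$ has a path to the end of $U$ that avoids $V$, and a path to the end of $V$ that avoids $U$;
3. the ends of $U$ and $V$ have paths to a common sink.

A scheme *has a fork* if it or its reversal has a source fork. The reversal turns every transition around and exchanges the start and final states.

For example, take states $0,1,2$, a reading loop on each, and silent transitions $0\to1$ and $1\to2$. With start state $0$ and final state $2$, this is the scheme for maximum-sum segments. We will see that it has no fork. Adding a silent transition $0\to2$ creates one, with $U$ in state $1$ and $V$ in state $2$.

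A *block* $I$ is a run of consecutive cells. Its bounding layers are $\mathrm{Left}(I)$ and $\mathrm{Right}(I)$. A *through-path* of $I$ is an optimal path from a vertex of $\mathrm{Left}(I)$ to a vertex of $\mathrm{Right}(I)$. A *division* is a partition of the cells into blocks, and its layers are those bounding its blocks.

A *pivot tree* for a division is a binary tree whose leaves are the blocks in order. The *pivot* of an internal node is the layer between its two children. A path between two different blocks crosses the pivot of their lowest common ancestor.

## 3 Preliminary Data Structures

We need the following standard results.

**Lemma 1 ([3, 4, 12, 20]).** *Each of the following can be supported in constant time:*

1. *rank and select on a bit vector of length $n$, using $O(n)$ bits;*
2. *lookups in a static dictionary of $m$ word-sized keys and values, using $O(m)$ words;*
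3. *lowest common ancestors and level ancestors in a tree with $m$ nodes, using $O(m)$ words.*

For narrow trees, the usual tabulation saves a logarithmic factor.

**Lemma 2.** *Consider a rooted tree with $m=O(n)$ levels of at most $W$ nodes each, where a node is named by its level and a number in $[1,W]$. Some edges are flagged. Using $O(m+\lg n)$ bits, and a table of $o(n)$ bits shared by all trees, we can find in constant time the ancestor of a node on a given level, and the first flagged edge between a node and the root.*

*Proof.* Sample every $\lfloor\varepsilon\lg n\rfloor$-th level, starting at the root. The parents and flags between two sampled levels take $O(\varepsilon\lg n)$ bits. For a small constant $\varepsilon>0$, a shared table therefore answers both queries within such a stretch.

The sampled nodes form a tree with $O(1+m/\lg n)$ nodes. Store it for level ancestor queries, and record the first flagged edge above each sampled node. A query uses this tree once and the table at most twice. ∎

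## 4 Supporting Range Maximum-Sum Path Queries

We first give a data structure of $O(n)$ words for optimal values, which works for every scheme. We then encode the optimal paths in $O(n)$ bits when there is no fork.

### 4.1 Finding the Value using $O(n)$ Words

In this subsection, sums of weights fit in $O(1)$ words and can be added, subtracted and compared in constant time. Tie-breaking only selects paths; the stored weights are unperturbed.

The following lemma reduces the width of the graph by removing optimal paths, as in the decompositions of Abraham et al. [1].

**Lemma 3.** *For every block of $b$ cells there is a list of $O(b)$ numbers such that, whenever a source $\sigma$ of the block reaches a sink $\tau$ of the block, $d(\sigma,\tau)$ is a signed sum of $O(1)$ entries of the list.*

*Proof.* A *step* is an optimal path through a single cell, from a source or layer vertex to a sink or layer vertex. Put the weights of all $O(b)$ steps in the list.

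It remains to handle optimal paths between layer vertices. View each as the sequence of its layer vertices. If two such sequences share two vertices, then they share everything in between.

Suppose a family of such sequences uses at most $w$ vertices of each layer. We claim that there are optimal paths, called *trunks*, of total length $O(wb)$, such that every member of the family splits into at most $4^w-1$ contiguous pieces of trunks. This is trivial for $w=0$.

For $w>0$, let $f_1$ be the first layer visited by the family. Given $f_h$, let $R_h$ be a member that visits $f_h$ and ends as late as possible. Let $f_{h+1}$ be the first visited layer after the end of $R_h$. Every visited layer is then visited by some $R_h$.

No member visits both $f_h$ and $f_{h+1}$. Hence $R_h$ lies strictly between $f_{h-1}$ and $f_{h+1}$, where missing indices stand for $\pm\infty$. In particular, each layer is visited by at most two of the $R_h$. Every other member also lies strictly between $f_{h-1}$ and $f_{h+1}$ for some $h$, so it can share vertices only with $R_{h-1}$, $R_h$ and $R_{h+1}$.

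Make the $R_h$ trunks. Each member splits into at most three pieces of these trunks and at most four pieces that avoid them. The latter pieces use at most $w-1$ vertices of each layer. Induction gives $3+4(4^{w-1}-1)=4^w-1$ pieces, which proves the claim.

Apply the claim with $w=W$, and add the prefix sums of every trunk to the list. The weight of a piece is a difference of two prefix sums, and consecutive pieces are joined by a step. ∎

**Theorem 1.** *For every scheme there is a data structure of $O(n)$ words that returns $d(\sigma_i,\tau_j)$, or reports that there is no path, in constant time.*

*Proof.* Divide the cells into blocks of $\lceil\lg n\rceil$ cells and take a balanced pivot tree. Store the values of $d$ between each terminal and the bounding layers of its block. For each block, also store the values between its bounding layers and the pivots of its ancestors. Unreachable pairs get the value $-\infty$. This is $O(n)$ numbers. A query between different blocks is now a maximum of at most $W^3$ sums of four stored numbers.

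Repeat the construction inside each block, with subblocks of $b=\lceil\lg\lg n\rceil$ cells. This takes another $O(n)$ numbers. Finally, apply Lemma 3 to each subblock. The indices and signs for all its queries take $O(b^2\lg b)=o(\lg n)$ bits, so we store them explicitly. ∎

### 4.2 Encoding the Paths using $O(n)$ Bits

From now until the end of the section, the scheme has no fork. We delete every vertex that lies on no path from a source to a sink. This changes no optimal path between the remaining vertices.

Everything we define or prove for sources has a mirror image for sinks, obtained by reversing all edges. We use these mirror images freely.

The plan is to partition the terminals of each block into a constant number of classes. For all but linearly many pairs of blocks, the classes will determine the part of the answer between the two blocks.

**Types and Tests.** Let $\sigma$ be a source in a block $I$. The *type* of $\sigma$ records which vertices $u\in\mathrm{Right}(I)$ it reaches and, for each of them, which through-paths of $I$ meet $\pi(\sigma,u)$. There are at most $2^{W+W^3}$ types. Sources of the same type reach the same vertices beyond $I$.

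If $\sigma$ reaches a vertex $y$ in $\mathrm{Right}(I)$ or a later layer, let $\mathrm{Exit}(\sigma,y)$ be the vertex of $\pi(\sigma,y)$ in $\mathrm{Right}(I)$.

A *test* is a triple $(y,y',\theta)$, where $\theta$ is a real number, and $y,y'$ lie in one layer and have paths to a common sink. The test *splits* a block $I$ to the left of that layer if $I$ contains sources $\sigma,\sigma'$ of the same type, both reaching $y$ and $y'$, such that

$$\mathrm{Exit}(\sigma,y)=\mathrm{Exit}(\sigma',y),\qquad \mathrm{Exit}(\sigma,y')=\mathrm{Exit}(\sigma',y'),$$

$$d(\sigma,y)-d(\sigma,y')\;>\;\theta\;>\;d(\sigma',y)-d(\sigma',y').\tag{1}$$

The next lemma is the only place where we use the absence of forks.

**Lemma 4.** *There is a constant $N$ such that no test splits $N$ pairwise disjoint blocks.*

*Proof.* By Ramsey's theorem, choose $N$ so that every colouring of the pairs from $[1,N]$ with $W^2$ colours has a monochromatic set of size four. Suppose $(y,y',\theta)$ splits blocks $I_1,\dots,I_N$, listed from left to right. Let $s_h,s'_h$ be the sources that witness this in $I_h$, and put $U_h=\pi(s_h,y)$ and $V_h=\pi(s'_h,y')$.

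Every $U_g$ is disjoint from every $V_h$. Otherwise, exchanging their tails at a common vertex would give

$$d(s_g,y)+d(s'_h,y')\le d(s_g,y')+d(s'_h,y),$$

contrary to (1).

Colour a pair $g<h$ by the ordered pair of reading transitions that $U_g$ and $V_g$ use in $\mathrm{Right}(I_h)$. Let $e<f<g<h$ be monochromatic. Let $U$ and $V$ be the parts of $U_e$ and $V_e$ from $\mathrm{Right}(I_f)$ to $\mathrm{Right}(I_h)$. We show that these paths and the source $s_g$ form a source fork.

Condition 1 of Definition 1 holds because $(e,f)$ and $(e,h)$ have the same colour. Condition 3 holds because the ends of $U$ and $V$ reach $y$ and $y'$.

Since $(g,h)$ and $(e,h)$ have the same colour, $U_g$ passes through the end of $U$, and $V_g$ passes through the end of $V$. As $U_g$ avoids $V$, it gives the first path required by condition 2.

For the second path take $\pi(s_g,y')$. Let $u'=\mathrm{Exit}(s_g,y')=\mathrm{Exit}(s'_g,y')$. From $u'$ onward this path coincides with $V_g$, so there it avoids $U$ and reaches the end of $V$. The part of $U$ that crosses $I_g$ is a through-path, and $\pi(s'_g,u')$ avoids it, being part of $V_g$. Since $s_g$ and $s'_g$ have the same type, $\pi(s_g,u')$ avoids it too. We have found a fork, which is a contradiction. ∎

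**Classes.** Fix a set of *active* terminals. All terminals will be active except in Lemma 7.

Given a division $X$, two active sources of a block $I$ are *equivalent* if they have the same type, and the same exit toward every vertex they reach in a layer of $X$. Equivalence of sinks is the mirror image. The *classes* of $I$ are the equivalence classes of both kinds.

Merging two adjacent blocks never separates equivalent terminals. In the other blocks it only removes conditions. In the merged block, each through-path is a concatenation of through-paths of the two halves. Equivalent sources of the right half therefore still have equal types and exits. For equivalent sources of the left half, their paths to a vertex in a remaining layer meet the same through-paths within that half and coincide afterwards. So they too still have equal types and exits.

**Lemma 5.** *There is a constant $K\ge2$ with the following property. Call a division regular if each block has at most $K$ classes, and let $X$ be regular with $m\ge2$ blocks.*

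1. *There are at least $m/6$ disjoint pairs of adjacent blocks such that merging any subset of these pairs leaves the division regular.*
2. *For every $b\ge1$ there is a regular division with $O(1+m/b)$ blocks, each a union of at most $b$ blocks of $X$.*

*Proof.* Pair up consecutive blocks, and let $I$ be one of the $\lfloor m/2\rfloor$ unions. Partition its active sources by type. Then go through the layers of $X$ after $\mathrm{Right}(I)$ in order, refining the partition by the exits toward the vertices of each layer. Call a layer *effective* for $I$ if it changes the partition. An effective layer multiplies the number of parts by at most $W^W$.

Let $L'$ be effective, and let $L$ be the preceding layer of $X$. There are sources $\sigma,\sigma'$, not separated before $L'$, with different exits toward some $z\in L'$. Let $y$ and $y'$ be the vertices of $\pi(\sigma,z)$ and $\pi(\sigma',z)$ in $L$. The two sources have equal exits toward $y$, and equal exits toward $y'$. Hence $y\ne y'$, and optimality gives

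$$d(\sigma,y)-d(\sigma,y')>d(y',z)-d(y,z)>d(\sigma',y)-d(\sigma',y').$$

As $z$ reaches a sink, $(y,y',d(y',z)-d(y,z))$ is a test, and it splits $I$. It depends only on $(y,y',z)$, for which there are at most $W^3m$ choices.

By Lemma 4, the total number of effective layers, over all unions and counting sinks as well, is at most $2NW^3m\le6NW^3\lfloor m/2\rfloor$. So at least half of the unions, and hence at least $m/6$ of them, have at most $12NW^3$ effective layers. Each of these has at most

$$K=2\cdot2^{W+W^3}\cdot W^{12NW^4}$$

classes. Other merges cannot increase this number, which proves item 1.

For item 2, repeatedly apply item 1 to merge a single pair whose union contains at most $b$ original blocks. Fewer than $m/b$ disjoint unions are too large. We can therefore continue while there are at least $\max(2,6m/b)$ blocks. ∎

**Mixed Pairs.** Let a source $\sigma$ and a sink $\tau$ lie in blocks $I<J$. Their *core* is the pair of vertices of $\pi(\sigma,\tau)$ in $\mathrm{Right}(I)$ and $\mathrm{Left}(J)$. Whether the path exists depends only on the types of $\sigma$ and $\tau$.

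The pair $(I,J)$ is *mixed* if the core is not constant on $\alpha\times\beta$, for some source class $\alpha$ of $I$ and some sink class $\beta$ of $J$.

**Lemma 6.** *A regular division with $m$ blocks has $O(m)$ mixed pairs.*

*Proof.* Suppose $(\sigma',\tau')$ and $(\sigma'',\tau'')$ in $\alpha\times\beta$ have different cores $(u,v)$ and $(u',v')$. For $\sigma\in\alpha$ and $\tau\in\beta$ define

$$\varphi(\sigma)=d(\sigma,u)-d(\sigma,u'),\qquad \delta=d(u,v)-d(u',v'),\qquad \psi(\tau)=d(v,\tau)-d(v',\tau).$$

Then $\Delta(\sigma,\tau)=\varphi(\sigma)+\delta+\psi(\tau)$ is the difference between the weights of two distinct paths from $\sigma$ to $\tau$, so it is never zero. Moreover, $\Delta(\sigma',\tau')>0>\Delta(\sigma'',\tau'')$.

All sources of $\alpha$ have exit $u$ toward $v$ and exit $u'$ toward $v'$. The mirror statement holds for $\beta$. Therefore

$$d(\sigma,v)-d(\sigma,v')=\varphi(\sigma)+\delta,\qquad d(u,\tau)-d(u',\tau)=\delta+\psi(\tau).$$

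Let $\sigma^*$ minimize $\varphi$ on $\alpha$, and let $\tau^*$ maximize $\psi$ on $\beta$. There are two cases.

1. If $\Delta(\sigma^*,\tau^*)<0$, note that $\Delta(\sigma',\tau^*)\ge\Delta(\sigma',\tau')>0$. So the test $(v,v',-\psi(\tau^*))$ splits $I$. This test is determined by $(\beta,v,v')$.
2. If $\Delta(\sigma^*,\tau^*)>0$, note that $\Delta(\sigma^*,\tau'')\le\Delta(\sigma'',\tau'')<0$. So the mirrored test $(u,u',-\varphi(\sigma^*))$ splits $J$. This test is determined by $(\alpha,u,u')$.

Charge the mixed pair to the triple that determines its test. There are at most $KW^2m$ triples, and by Lemma 4 each is charged fewer than $N$ times. ∎

**Counting the Answers.** Given a division, activate exactly the terminals of its one-cell blocks, and name them by their block numbers. The *outline* of the division records, for each active source and each active sink in a later block, whether they are connected. If they are, it also records which reading transition their optimal path uses in every layer of the division between them.

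**Lemma 7.** *Over all $n$, all instances, and all divisions with $m$ blocks, only $2^{O(m)}$ outlines occur.*

*Proof.* The given division $X_0$ is regular, and it has no mixed pair because its classes are singletons. By Lemma 5, repeatedly merging disjoint pairs gives regular divisions $X_1,X_2,\dots$, ending with a single block, where $X_g$ has $m_g\le(5/6)^gm$ blocks. The *parent* of a block of $X_g$ is the block of $X_{g+1}$ containing it.

Working down from the top, call a pair $I<J$ of $X_g$ *listed* if the parents of $I$ and $J$ are equal, or form a pair that is listed and mixed. By Lemma 6, $X_g$ has $O(m_g)$ listed pairs. We write down the following for each level $g$ below the top.

1. We record which blocks are merged and the numbers of source and sink classes in each block. For each class, we record the class of $X_{g+1}$ containing it.
2. For each merged block $I=I_1\cup I_2$, we record where three kinds of paths cross the middle layer:
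   - the through-paths of $I$;
   - the optimal paths from each source class of $I_1$ to each vertex of $\mathrm{Right}(I)$;
   - the optimal paths from each vertex of $\mathrm{Left}(I)$ to each sink class of $I_2$.

   By the definition of equivalence, the choice of terminal within a class does not matter.
3. For each listed pair, we record whether it is mixed. If it is not, we record the core, or the absence of a path, for each pair of classes.
4. For each listed pair $(I,J)$ with distinct parents $(I',J')$, and each connected pair $u\in\mathrm{Right}(I)$, $v\in\mathrm{Left}(J)$, we record the vertices of $\pi(u,v)$ in $\mathrm{Right}(I')$ and $\mathrm{Left}(J')$.

The listed pairs need no addresses, as they can be inferred from the level above. Level $g$ thus takes $O(m_g)$ bits, and the total is $O(m)$.

It remains to recover the path from an active source to an active sink. Let $I_g$ and $J_g$ be their blocks in $X_g$. Item 1 gives their classes on every level. Let $h$ be the highest level with $I_h\ne J_h$. The pair $(I_h,J_h)$ is listed. Descend from it until reaching a pair that is not mixed, which happens on level $0$ at the latest. All pairs visited are listed, and item 3 gives the core on the last level visited, or tells us that there is no path.

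Item 4 now gives the cores on the higher levels up to $h$, and item 2 gives those on the lower levels. We thus know where the path leaves $I_g$ and enters $J_g$, for every $g\le h$. The blocks $I_h$ and $J_h$ are adjacent. Hence, between consecutive known vertices, the path is a through-path of a sibling of some $I_g$ or $J_g$. Item 2 expands these through-paths recursively down to $X_0$. ∎

**The Data Structure.** Let $b=\lfloor\varepsilon\lg n\rfloor$ for a small constant $\varepsilon>0$, and make all terminals active. Start with the division into single cells and apply item 2 of Lemma 5 twice. This gives two regular divisions. The first has $O(n/b)$ *small* blocks of at most $b$ cells each. The second has $O(n/b^2)$ *large* blocks of at most $b$ small blocks each.

Build a balanced pivot tree on the large blocks, and refine each leaf by a balanced tree on its small blocks. The depth is $O(\lg n)$. Using Lemma 1, we store this tree and the block boundaries in $O(n)$ bits. For each terminal we use $O(1)$ bits to record whether it was deleted, and its class in both divisions. We then store five components.

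**(A) Paths within a small block.** The *profile* of a small block $I$ consists of all optimal paths from its sources and the vertices of $\mathrm{Left}(I)$ to its sinks and the vertices of $\mathrm{Right}(I)$.

There are $2^{O(b)}$ profiles. Indeed, the paths that start or end in a bounding layer form at most $2W$ trees, described by $O(1)$ bits per cell. The layer vertices of the other paths are given by Lemma 7, applied to the cells of $I$ and the at most two remaining runs of cells. Their routes inside the cells take $O(1)$ further bits per cell.

Store each profile that occurs once, with every path and its marked edges written out. For small $\varepsilon$ this takes $o(n)$ bits. Each small block points to its profile.

**(B) Mixed pairs of small blocks.** For such a pair $(I,J)$, consider the matrix giving the core for every source of $I$ and sink of $J$. Apply Lemma 7 to the cells of $I\cup J$ and the at most three remaining runs. It shows that only $2^{O(b)}$ matrices occur, so we again store each of them once.

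A dictionary maps each mixed pair to its matrix. For each possible core $(u,v)$, it also gives the vertex where $\pi(u,v)$ crosses the pivot of the lowest common ancestor of $I$ and $J$. By Lemma 6, this takes $O(n/b)$ words.

**(C) Equal or mixed large blocks.** For each large block, and each mixed pair of large blocks, store a table indexed by a source class and a sink class of the small blocks inside. If the two small blocks are distinct and do not form a mixed pair, the entry gives the vertex where the path crosses the pivot of their lowest common ancestor. There are $O(n/b^2)$ tables of $O(b^2)$ bits, found through a dictionary.

**(D) Other pairs of large blocks.** Choose a representative of each class of each large block. For every node above the large blocks, and all $y,y'$ in its pivot, sort together the numbers

$$d(\sigma,y)-d(\sigma,y')\qquad\text{and}\qquad d(y',\tau)-d(y,\tau).$$

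Here $\sigma$ ranges over the representative sources under the left child, and $\tau$ over the representative sinks under the right child, omitting undefined values. Store the ranks, and which pivot vertices each representative is connected to. Comparing two ranks tells whether the best path through $y$ is heavier than the best path through $y'$. Each of the $O(n/b^2)$ representatives needs $O(\lg^2n)$ bits.

**(E) Paths to the pivots.** Consider an internal node and a vertex $y$ in its pivot. For every source class of a small block under the left child, store its exit toward $y$.

The optimal paths to $y$ induce a tree on those vertices, in the layers bounding these small blocks, that reach $y$. Each edge of this tree stands for a through-path, and we flag it if that path contains a marked edge. Store the tree using Lemma 2, and store the mirror image for the right child. This costs $O(1)$ bits per small block and ancestor, plus $O(1)$ words per node.

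Every component takes $O(n)$ bits. Algorithm 1 shows how they are combined.

> **Algorithm 1.** Locating $\pi(\sigma_i,\tau_j)$.
>
> 1. Find the small blocks $I$ and $J$ containing cells $i$ and $j$.
> 2. If $I=J$, read the answer from (A) and stop.
> 3. Find the vertex $y$ of the answer in the pivot of the lowest common ancestor of $I$ and $J$:
>    - if $(I,J)$ is mixed, use (B);
>    - otherwise, if the large blocks are equal or form a mixed pair, use (C);
>    - otherwise, replace both terminals by their representatives and use (D).
> 4. Using $y$ and the original terminals, read the core $(u,v)$ from (E).

The replacement in step 3 is valid. It preserves the core for the large blocks, and the pivot lies on the part of the path determined by that core. If no path exists, this is detected from the deletion bits or in step 2 or 3.

After step 4, the parts of the answer in $I$ and $J$ can be read from their profiles. For a small block in between, two ancestor queries from $u$ or from $v$ identify the through-path used there, which is stored in that block's profile. This answers Access.

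For Report, list the marked edges in $I$ and $J$, and walk from $u$ and from $v$ toward $y$, jumping between flagged edges. Each flagged edge yields at least one marked edge.

Every part of the construction can be computed in polynomial time from the optimal paths between all pairs of vertices. We have proved the following.

**Theorem 2.** *For every scheme without a fork, any instance has an encoding of $O(n)$ bits that supports Access in constant time, and Report in time $O(1+r)$, where $r$ is the number of edges reported.*

*Remark.* The space bound is optimal unless no query ever has two paths to choose from. Otherwise, in each of $\Omega(n)$ disjoint copies of such a query range, the weights can make either path optimal. The hidden constant given by our proof is very large, and we have not tried to reduce it.

## 5 Lower Bound

We now show that a fork lets the weights store $\Omega(n)$ numbers of $\Omega(\lg n)$ bits each, all of which can be recovered by queries.

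**Lemma 8.** *If a scheme has a fork, then every encoding needs $\Omega(n\lg n)$ bits in the worst case. This holds even for integer weights of $O(\lg n)$ bits.*

*Proof.* By symmetry, assume there is a source fork. Condition 1 of Definition 1 lets us extend $U$ and $V$ periodically to two disjoint infinite *tracks*, which we also call $U$ and $V$. We build two gadgets of constant size.

The *writer* consists of the two paths in condition 2, each cut off at its first vertex on a track. It has one edge entering $U$, one edge entering $V$, and no edge leaving a track. Neither entering edge is the edge out of the source, since both paths use that edge.

For the *reader*, take the two paths to a common sink in condition 3, and consider the last track vertex on each.

- If these vertices lie on different tracks, keep the parts of both paths from these vertices onward.
- Otherwise, exchange the names of the tracks if necessary so that both lie on $V$. The path starting on $U$ contains a subpath from $U$ to $V$ with no inner vertex on a track. Keep this subpath, and the part of the same path from its last track vertex onward.

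In both cases the reader has exactly one edge $e$ leaving $U$, and no edge entering $U$. Using the tracks and the reader, its sink is reachable from $U$ through $e$, and from $V$ without $e$. Also, $e$ is not the edge into the sink, so it belongs to a transition.

Place $m=\Omega(n)$ writers followed by $m$ readers along the tracks, in disjoint runs of cells, by shifting them through multiples of the period. Let $\rho:[1,m]\to[1,m]$ be arbitrary, and assign weights as follows:

- The transition entering $V$ in the $h$-th writer has weight $2\rho(h)$.
- The transition containing $e$ in the $g$-th reader has weight $2g+1$.
- All other transitions of the tracks and gadgets have weight zero.
- All remaining transitions have weight $-M$, where $M=O(m^2)$ exceeds the sum of all positive weights.

Query from the source of writer $h$ to the sink of reader $g$. The answer stays within the tracks and gadgets. A path that leaves the writer through $V$ never reaches $U$, and has weight $2\rho(h)$. A path that leaves the writer through $U$ uses exactly one copy of $e$, so the best such path has weight $2g+1$.

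Thus the answer leaves the writer through $V$ if and only if $\rho(h)>g$. The answers determine $\rho$, so some encoding has at least $m\lg m-O(1)$ bits. ∎

This is the worst that can happen, even for arbitrary real weights.

**Lemma 9.** *Every scheme has an encoding of $O(n\lg n)$ bits.*

*Proof.* Take a balanced pivot tree on the single cells. For each cell, record the optimal paths through it from its source or left layer to its sink or right layer. For each internal node, record where its through-paths cross its pivot. These $O(n)$ bits determine the through-paths of all nodes.

Fix this record. Apart from its two end cells, a query range is a union of $O(\lg n)$ nodes. The answer is determined by its vertices in the layers between them, so it is one of $W^{O(\lg n)}=n^{O(1)}$ known paths.

The weight of each such path is a linear function of the $O(n)$ perturbed input weights. All answers are therefore determined by a region in an arrangement of $n^{O(1)}$ hyperplanes in $O(n)$ dimensions. An arrangement of $H$ hyperplanes in $D$ dimensions has at most $(H+1)^D$ regions, so naming the region takes $O(n\lg n)$ bits. ∎

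Theorem 2, Lemmas 8 and 9, and Appendix A together give the dichotomy.

**Theorem 3.** *For every scheme, exactly one of the following holds.*

1. *It has no fork, and there is an encoding of $O(n)$ bits that supports Access in constant time and Report in time $O(1+r)$.*
2. *It has a fork, and the optimal worst-case encoding size is $\Theta(n\lg n)$ bits.*

*Which case holds can be decided in time polynomial in the size of the scheme.*

## 6 Application to Range $k$-Covers

A *chain* is a scheme with states $0,\dots,m$, start state $0$ and final state $m$, in which every transition from a state $q$ leads to $q$ or $q+1$.

**Lemma 10.** *Chains have no fork. Neither do schemes with two states.*

*Proof.* Both families are closed under reversal, so it suffices to exclude source forks.

In a chain the state never decreases. By condition 1 of Definition 1, each of $U$ and $V$ therefore stays in one state, say $q$ and $q'$ with $q<q'$. A path from a source between the two layers to the end of $V$ visits state $q$, and so meets $U$.

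With two states, $U$ and $V$ occupy one state each in every cell between the layers. The start state in the cell of $\sigma$ lies on one of them, and no path leaving $\sigma$ can avoid it. ∎

**Theorem 4.** *Fix $k$. Given an array $A$ of $n$ real numbers and an integer $\ell\ge0$, there is an encoding of $O(n)$ bits that answers the following query in constant time: for a range $[i,j]$ of length at least $k\ell$, return $k$ disjoint subranges, each of length at least $\ell$, with the largest total sum. The hidden constants do not depend on $\ell$.*

*Proof.* Let $C[p]=A[1]+\dots+A[p]$. Use the chain with states $0,\dots,2k$ on cells $0,\dots,n-k\ell$. Each state has a reading loop of weight zero, and consecutive states are joined by marked silent transitions. For $1\le h\le k$, in cell $p$:

- the transition from $2h-2$ to $2h-1$ has weight $-C[p+(h-1)\ell]$;
- the transition from $2h-1$ to $2h$ has weight $C[p+h\ell]$.

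A path from $\sigma_{i-1}$ to $\tau_{j-k\ell}$ is specified by the cells $i-1\le p_1\le\dots\le p_{2k}\le j-k\ell$ of its silent transitions. Associate with it the subranges

$$[\,p_{2h-1}+(h-1)\ell+1,\;p_{2h}+h\ell\,],\qquad h=1,\dots,k.$$

This is a bijection between paths and feasible solutions, and the weight of a path is the total sum of its subranges. By Lemma 10 and Theorem 2, one Report query returns the answer. ∎

Taking $\ell=1$ gives range $k$-covers. Taking $k=1$ and $\ell=0$ recovers the space and query bounds of [13], up to the constant factor.

Lemma 10 covers other problems as well. Chains describe the optimal alignment of a fixed-length pattern with any substring, under position-specific scores and linear gap costs. Two states suffice for the maximum-weight matching in any subpath of a weighted path. They also suffice for the best cover of any range by an unrestricted number of subranges, with a penalty for each one [9]. All of these have $O(n)$-bit encodings with constant-time access to the solution.

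## Appendix A: Recognizing Forks

We search for a source fork by moving tokens, in the manner of Fortune, Hopcroft and Wyllie [11]. Place the vertices of each cell on separate levels in topological order, and place the next layer on one further level. Subdivide the edges so that each joins consecutive levels. Two paths now meet exactly when they use the same vertex on some level. The levels have polynomial size and repeat with polynomial period.

Start two tokens on distinct vertices of a layer, and advance them together to trace $U$ and $V$, keeping them apart. At some source, add two more tokens. The third must avoid the token of $V$, and the fourth must avoid the token of $U$.

This phase may end in a layer where the first two tokens are back at their initial transitions, and the third and fourth coincide with the first and second, respectively. From there, two unrestricted tokens search for a common sink.

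A configuration consists of the two initial transitions, the phase, and at most four token positions modulo the period. There are polynomially many configurations, so a graph search decides whether a source fork exists. We then repeat the search for the reversed scheme.
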